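\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\def\dd{\,\mathrm d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
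\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[Point vortices in a lake and Yudovich solutions]{Mean-field limit of point vortices for the lake equations: Yudovich solutions and the role of the initial energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ point vortices of intensity $1/N$ in a lake of depth $b$, and we ask whether weak convergence of their empirical measure at time zero is enough for the mean-field limit. We prove that it is enough exactly when the lake is flat.

If $b$ is constant, the limit holds for every Yudovich solution with no further hypothesis, because these solutions are stable among all nonnegative measure solutions of the Euler equations. For any $b\in W^{2,\infty}$ bounded away from zero, it holds as soon as the initial energy does not concentrate at small scales. This removes the Lipschitz, support, moment and decay conditions from a theorem of M\'enard, and it extends to lakes with a shore. If $b$ is not constant, an arbitrarily small excess of energy can change the limit equation.
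\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lake equations}

We study how many point vortices approximate a continuous vorticity when the fluid lies over a bottom of variable depth $b>0$. Except in Theorem~\ref{thm:shore}, the lake is the whole plane. With $B:=\nabla^\bot b/b$, the equations are
\begin{equation}\label{lake}
\left\{
\begin{aligned}
&\partial_t\omega+\div\big((u-\alpha B)\omega\big)=0\\
&\div(bu)=0,\qquad \curl u=\omega .
\end{aligned}\right.
\end{equation}
Here $u$ is the horizontal velocity, $\omega$ is its vorticity and $\alpha\geq0$ is a parameter. The value $\alpha=0$ gives the lake equations. Their Cauchy theory was developed in \cite{LOT}, and in \cite{BM,ATL} for a depth vanishing on the boundary. The forced equations, with $\alpha>0$, belong to a family studied in \cite{DF}. When $b$ is constant, \eqref{lake} is the planar Euler system. We will also meet the linear equation
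\begin{equation}\label{transport}
\partial_t\overline\omega-\div(B\overline\omega)=0 .
\end{equation}

\subsection{Point vortices for the lake equations}

Let $g_b$ be the symmetric Green kernel of $L:=-\div(b^{-1}\nabla\,\cdot\,)$, constructed in Section~\ref{sec:kernel}. The velocity is recovered from the vorticity by
\[
u=u[\omega]:=\int K(\cdot,y)\dd\omega(y),\qquad K(x,y):=-\frac1{b(x)}\nabla_x^\bot g_b(x,y).
\]
We consider the system introduced by M\'enard in \cite{Menard}:
\begin{equation}\label{pv}
\dot q_i=-\alpha_NB(q_i)+\frac1N\sum_{j\neq i}K(q_i,q_j),\qquad 1\leq i\leq N .
\end{equation}
The first term is the self-induced drift computed by Richardson \cite{Richardson}. For cores of size $\epsilon_N$ one has $\alpha_N=|\ln\epsilon_N|/(4\pi N)$. This drift was justified for one vortex in \cite{DVS} and for finitely many in \cite{HLM}.

We take $\alpha_N\geq0$ and distinct initial positions, and we write
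\[
Q_N=(q_1,\dots,q_N),\qquad\omega_N=\frac1N\sum_{i=1}^N\delta_{q_i}.
\]
When $\alpha_N\to\infty$ we use $\overline Q_N(t)=Q_N(t/\alpha_N)$ and $\overline\omega_N(t)=\omega_N(t/\alpha_N)$.

\subsection{Mean-field limits}

For constant $b$, Schochet \cite{Schochet} proved convergence along subsequences to weak solutions of the type built by Delort \cite{Delort}. The modulated energy method of Duerinckx \cite{Duerinckx} and Serfaty \cite{Serfaty} identifies the limit when its velocity is Lipschitz. Rosenzweig \cite{Rosenzweig} extended this to bounded vorticities; see also \cite{NRS,HRS}, and \cite{JQWZ} for gradient flows. This method requires the initial energy of the particles to converge to that of the limit.

Recently, Nguyen and Serfaty \cite{NS} gave a proof that does not use the energy and covers many other kernels. Their limit has three bounded derivatives with polynomial decay. Their initial data satisfy a weighted uniform estimate at scales going down to $N^{-1/2}$.

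For variable $b$, the only result we know is that of M\'enard \cite{Menard}. He obtains \eqref{lake} when $\alpha_N\to\alpha$, and \eqref{transport} in the accelerated time when $\alpha_N\to\infty$. Besides weak convergence at time zero, he assumes in both regimes that:
\begin{itemize}
\item $b$ is smooth, and $\nabla b$ and $D^2b$ decay like $|x|^{-4-\gamma}$ for some $\gamma>0$;
\item the limit is bounded and compactly supported, with Lipschitz velocity;
\item the initial moments of inertia $\frac1N\sum_i|q_i|^2$ are bounded;
\item the initial energies converge:
\end{itemize}
\begin{equation}\label{energyconv}
\frac1{N^2}\sum_{i\neq j}g_b(q_i(0),q_j(0))\longrightarrow\iint g_b\dd\omega_0\dd\omega_0 .
\end{equation}
The natural statement to hope for is that weak convergence alone suffices, for every datum in Yudovich's uniqueness class. We remove the first three conditions, and we determine for which depths the last one can be removed.

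\subsection{Notations and assumptions}

\subsubsection{Notations}
\begin{itemize}
\item $x^\bot=(-x_2,x_1)$, $\ln_+=\max(\ln,0)$, $g(x)=-\frac1{2\pi}\ln|x|$ and $\beta(x,y)=\sqrt{b(x)b(y)}$.
\item $\mathcal P$ is the set of probability measures on $\R^2$. Its weak topology is metrized by $\norm\nu_{\BL}=\sup\{\int\phi\dd\nu\,;\,|\phi|\leq1,\ |\nabla\phi|\leq1\}$.
\item $\norm f_{1,4}=\norm f_{L^1}+\norm f_{L^4}$.
\item $\chi$ is a smooth radial probability density, positive exactly on the open unit disc, and $\chi_\delta=\delta^{-2}\chi(\cdot/\delta)$. We write $f^\delta=f*\chi_\delta$. For a kernel $k(x,y)$, $k^\delta$ is mollified in both variables.
\item Unless stated otherwise, the constants $C,c>0$ depend only on $b$, $\alpha$ and the function $\Theta$ below.
\end{itemize}

\subsubsection{Assumptions}

\begin{assumption}\label{ass:b}
$b\in W^{2,\infty}(\R^2)$ and $\inf b>0$.
\end{assumption}

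The next condition is the one of Yudovich \cite{Yudovich95}. It holds for all bounded probability densities, with $\Theta$ constant, and for some unbounded ones.

\begin{assumption}\label{ass:omega}
$\omega_0$ is a probability density with $\norm{\omega_0}_{L^p}\leq\Theta(p)$ for $1\leq p<\infty$, where $\Theta\geq1$ is nondecreasing and $\int_1^\infty\frac{\dd p}{p\Theta(p)}=\infty$.
\end{assumption}

For $\eta>0$ we set $\ell(\eta)=\max(4,\ln\frac1\eta)$ and $\Lambda(\eta)=\ell(\eta)\Theta(\ell(\eta))$. We define $\cM_t(\eta)$ by
\[
\int_\eta^{\cM_t(\eta)}\frac{\dd r}{r\Lambda(r)}=t,\qquad\cM_t(0)=0 .
\]
Then $\cM_t(\eta)\to0$ as $\eta\to0$. If $\Theta$ is constant, $\cM_t(\eta)=\eta^{\exp(-\Theta t)}$ as long as this number is at most $e^{-4}$.

\begin{definition}
A Yudovich solution on $[0,T]$ is a curve $\omega\in C([0,T],\mathcal P)$ with $\sup_{t,p}\norm{\omega(t)}_{L^p}/\Theta(p)<\infty$ which solves \eqref{lake} in the sense of distributions, with $u=u[\omega]$.
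\end{definition}

\begin{definition}\label{def:measure}
A measure solution of the Euler equations is a curve $\mu\in C([0,T],\mathcal P)$ such that, for all $\phi\in C_c^\infty(\R^2)$ and $t\leq T$,
\[
\int\phi\dd(\mu(t)-\mu(0))=\int_0^t\iint_{x\neq y}\big(\nabla\phi(x)-\nabla\phi(y)\big)\cdot\frac{(x-y)^\bot}{4\pi|x-y|^2}\dd\mu(s)^{\otimes2}\dd s .
\]
\end{definition}

This is the formulation of Delort and Schochet, with no condition on the energy. Point vortices with arbitrary positive intensities of sum one are measure solutions.

The energy stored below the scale $\delta$ is
\[
\cE_\delta(Q_N)=\frac1{N^2}\sum_{i\neq j}\ln_+\frac\delta{|q_i-q_j|}.
\]
We say that a sequence of configurations has \emph{no concentration of energy} if
\begin{equation}\label{NC}
\lim_{\delta\to0}\ \limsup_{N\to\infty}\ \cE_\delta(Q_N)=0 .
\end{equation}

\subsection{Main results and plan of the paper}

Let $p_t(x,y)$ be the heat kernel of $L$ and $\Gamma=\int_0^1p_t\dd t$. This kernel has the same singularity as $g_b$, but it decays at infinity. We use the local modulated energy
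\[
\cF(Q_N,\omega)=\iint_{x\neq y}\Gamma(x,y)\dd(\omega_N-\omega)^{\otimes2}(x,y)
\]
and the discrepancy
\begin{equation}\label{defD}
D_N(t)=\norm{\omega_N(t)-\omega(t)}_{\BL}+|\cF(Q_N(t),\omega(t))|^{1/2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $b$ satisfy Assumption~\ref{ass:b}. Let $Q_N$ be solutions of \eqref{pv} such that $\omega_N(0)$ converges weakly to $\omega_0\in\mathcal P$, and let $T>0$.
\begin{enumerate}
\item Assume that $\alpha_N\to\alpha$, that $\omega_0$ satisfies Assumption~\ref{ass:omega} and that $(Q_N(0))$ satisfies \eqref{NC}. Then \eqref{lake} has a unique global Yudovich solution $\omega$ with datum $\omega_0$, and
\[
\lim_{N\to\infty}\sup_{t\leq T}\norm{\omega_N(t)-\omega(t)}_{\BL}=0,\qquad
\lim_{\delta\to0}\limsup_{N\to\infty}\sup_{t\leq T}\cE_\delta(Q_N(t))=0 .
\]
More precisely, $D_N(0)\to0$ and
\[
D_N(t)\leq C\cM_{Ct}\Big(D_N(0)+|\alpha_N-\alpha|+\sqrt{\ln N/N}\Big)
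\]
whenever the right-hand side is at most $1$.
\item Assume that $\alpha_N\to\infty$ and $\cE_1(Q_N(0))=o(\alpha_N)$. Let $\overline\omega$ be the solution of \eqref{transport} with datum $\omega_0$, which may be any probability measure. Then
\[
\sup_{t\leq T}\norm{\overline\omega_N(t)-\overline\omega(t)}_{\BL}\leq C_T\bigg(\norm{\omega_N(0)-\omega_0}_{\BL}+\sqrt{\frac{1+\cE_1(Q_N(0))}{\alpha_N}}\bigg)\longrightarrow0 .
\]
If $(Q_N(0))$ satisfies \eqref{NC}, so does $(\overline Q_N(t))$ for every $t$.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{Menard}, including the convergence of the energy at time $t$; see Remark~\ref{rem:menard}.

In a flat lake, \eqref{NC} is not needed. For $\mu,\omega\in\mathcal P$ let
\[
\Pi(\mu,\omega)=\inf\{\eta>0\,;\,\mu(A)\leq\omega(A_\eta)+\eta^2\ \text{for all closed }A\},
\]
where $A_\eta$ is the closed $\eta$-neighbourhood of $A$. This distance lies between the Prokhorov distance and its square root, so it metrizes weak convergence.

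\begin{theorem}\label{thm:flat}
Let $b$ be constant and let $\omega$ be the Yudovich solution with a datum $\omega_0$ satisfying Assumption~\ref{ass:omega}. Every measure solution $\mu$ satisfies
\[
\Pi(\mu(t),\omega(t))\leq C\cM_{Ct}\big(\Pi(\mu(0),\omega_0)\big)
\]
whenever the right-hand side is at most $1$. In particular:
\begin{enumerate}
\item $\omega$ is the only measure solution with datum $\omega_0$.
\item For point vortices with arbitrary positive intensities of sum one, weak convergence to $\omega_0$ at time zero implies weak convergence to $\omega(t)$, locally uniformly in time.
\end{enumerate}
\end{theorem}

Some restriction on the growth of $\norm{\omega_0}_{L^p}$ is necessary here. Indeed, the recent preprints \cite{Coiculescu} construct two nonnegative solutions with the same datum, lying in $L^p$ for every finite $p$.

When the depth varies, energy hidden at very small scales changes the limit.

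\begin{theorem}\label{thm:pairs}
Let $b$ satisfy Assumption~\ref{ass:b}, let $\omega_0$ be a bounded probability density with compact support, and let $\alpha_N\to\alpha$. For all $a>0$ and $T>0$ there are initial configurations, defined for even $N$ and contained in a fixed ball, such that
\[
\frac1{N^2}\sum_{i\neq j}g_b(q_i(0),q_j(0))\longrightarrow\iint g_b\dd\omega_0\dd\omega_0+2a\int b\,\omega_0
\]
and such that $\omega_N$ converges weakly, uniformly on $[0,T]$, to the Yudovich solution of \eqref{lake} with datum $\omega_0$ and parameter $\alpha+a$.
\end{theorem}

\begin{corollary}\label{cor:iff}
Let $b$ satisfy Assumption~\ref{ass:b} and let $\alpha_N\to\alpha$. The weak convergence in Theorem~\ref{thm:main}(1) holds for all data without \eqref{NC} if and only if $b$ is constant. Otherwise it fails for some smooth compactly supported $\omega_0$, with bounded moments of inertia and an arbitrarily small excess in \eqref{energyconv}.
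\end{corollary}

Our last result concerns lakes with a shore. Let $\Omega$ be a bounded open set, and let $b\in C(\overline\Omega)\cap W^{2,\infty}_{\rm loc}(\Omega)$ be positive in $\Omega$ and zero on $\partial\Omega$. Let $g_b$ be a symmetric kernel on $\Omega\times\Omega$, continuous off the diagonal, such that $Lg_b(\cdot,y)=\delta_y$ and $g_b(\cdot,y)$ is bounded in $L^1_{\rm loc}(\Omega)$ locally uniformly in $y$. The Dirichlet Green function is an example. We define $K$, \eqref{lake} and \eqref{pv} with this kernel.

\begin{theorem}\label{thm:shore}
In this setting, let $\omega$ be a Yudovich solution on $[0,T]$, supported in a fixed compact subset of $\Omega$, such that
\begin{equation}\label{tangent}
|u\cdot\nabla b|\leq Cb(1+|\ln b|)\quad\text{on }[0,T]\times\Omega .
\end{equation}
Assume that $\alpha_N\to\alpha$, that $\omega_N(0)\to\omega(0)$ weakly, that $(Q_N(0))$ satisfies \eqref{NC}, and that the initial vortices lie in a fixed compact subset of $\Omega$. Then for large $N$ the vortices exist on $[0,T]$ and stay in a fixed compact subset of $\Omega$, and the two limits in Theorem~\ref{thm:main}(1) hold.
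\end{theorem}

For example, let $\Omega$ be smooth and simply connected and let $b=\phi^\gamma$, with $\gamma>0$ and $\phi$ a smooth defining function of $\Omega$. For $\alpha=0$, every bounded datum with compact support generates a global solution whose support stays compact and whose velocity is log-Lipschitz on $\overline\Omega$ and tangent to $\partial\Omega$ (see \cite{BM,ATL} and \cite[Section~2.1]{HLM}). These properties give \eqref{tangent}.

\begin{remark}
We do not claim that \eqref{NC} is necessary for each individual sequence, and we do not describe all the limits that can occur without it. The positivity of the intensities is used throughout. As in \cite{Menard}, we take \eqref{pv} as a model and do not derive it from the lake equations.
\end{remark}

The rest of the paper runs as follows.
\begin{itemize}
\item Section~\ref{sec:kernel} splits $g_b$ into the local kernel $\Gamma$ and a regular part, and constructs Yudovich solutions.
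\item Section~\ref{sec:pv} gives a priori bounds for \eqref{pv} and proves Theorem~\ref{thm:main}(2).
\item Section~\ref{sec:energy} studies the local modulated energy. It adapts the stress-energy argument of \cite{Serfaty,Menard} and the two-scale treatment of close points of \cite{NRS}.
\item Section~\ref{sec:mfl} proves Theorem~\ref{thm:main}(1). The reference solution is mollified at a scale tied to the error, in the spirit of \cite{Rosenzweig,HRS}.
\item Section~\ref{sec:flat} proves Theorem~\ref{thm:flat} and is independent of Sections~\ref{sec:pv}--\ref{sec:mfl}. The logistic test function used there comes from the confinement estimates of Iftimie, Sideris and Gamblin \cite{ISG}. Short time steps at growing scales also appear in \cite{NS}.
\item Section~\ref{sec:pairs} proves Theorem~\ref{thm:pairs} with tight pairs of vortices. Close encounters are excluded by an invariant measure argument going back to D\"urr and Pulvirenti \cite{DP}.
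\item Section~\ref{sec:shore} proves Theorem~\ref{thm:shore}. As in \cite{HLM}, it uses the fact that the self-induced drift does not cross the level lines of $b$.
\end{itemize}

\section{Velocity reconstruction}\label{sec:kernel}

\subsection{Construction of the Green kernel}

The operator $L$ is self-adjoint on $L^2(\R^2)$, with domain $H^2$. By the theorems of Nash \cite{Nash} and Aronson \cite{Aronson}, its heat kernel is symmetric and there is $\sigma\in(0,1)$ such that
\begin{equation}\label{nash}
\begin{gathered}
0\leq p_t(x,y)\leq\frac Ct e^{-\frac{|x-y|^2}{Ct}},\\
|p_t(x,y)-p_t(x',y')|\leq\frac Ct\Big(\frac{|x-x'|+|y-y'|}{\sqrt t}\Big)^\sigma .
\end{gathered}
\end{equation}
We can therefore define
\[
\Gamma=\int_0^1p_t\dd t,\qquad R=\int_1^\infty\big(p_t-p_t(0,0)\big)\dd t,\qquad g_b=\Gamma+R .
\]
These kernels are symmetric, with $L\Gamma(\cdot,y)=\delta_y-p_1(\cdot,y)$ and $LR(\cdot,y)=p_1(\cdot,y)$. We write $\Gamma f=\int\Gamma(\cdot,y)f(y)\dd y$.

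The identity
\begin{equation}\label{conj}
L(\sqrt b\,\phi)=-b^{-1/2}\Delta\phi+\phi\,\Delta(b^{-1/2})
\end{equation}
reduces $L$ to a Laplacian with a bounded potential. Let $\mathsf B_1\subset\mathsf B_2$ be concentric discs of radii $1$ and $2$. The interior $L^q$ and Schauder estimates \cite{GT} give, for $\psi\in L^1(\mathsf B_2)$ and $2<q<\infty$,
\begin{align}
\norm\psi_{C^{1,1-2/q}(\mathsf B_1)}&\leq C_q\big(\norm{L\psi}_{L^q(\mathsf B_2)}+\norm\psi_{L^1(\mathsf B_2)}\big),\label{ell1}\\
\norm\psi_{W^{2,\infty}(\mathsf B_1)}&\leq C\big(\norm{L\psi}_{W^{1,\infty}(\mathsf B_2)}+\norm\psi_{L^1(\mathsf B_2)}\big).\label{ell2}
\end{align}
Fix a radial function $G\geq0$, smooth outside the origin, equal to $g$ for $|x|\leq\frac12$ and to $0$ for $|x|\geq1$.

\begin{proposition}\label{prop:kernel}
\begin{enumerate}
\item $\Gamma(x,y)=\beta(x,y)G(x-y)+P(x,y)$, where $P$ and $\nabla P$ are bounded and $\nabla P$ is $\frac23$-H\"older on $\R^4$.
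\item $\nabla R\in W^{1,\infty}(\R^4)$ and $|R(x,y)|\leq C\ln(2+|x|+|y|)$.
\item If $0<r\leq1$, $|x-y|\geq r$, $|y-y'|\leq r/4$ and $n\in\{1,2\}$, then
\[
|D_x^ng_b(x,y)|\leq Cr^{-n},\quad|D_x^ng_b(x,y)-D_x^ng_b(x,y')|\leq Cr^{-n-1}|y-y'| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The function $Lp_1(\cdot,y)=e^{-L/3}(Le^{-L/3})p_{1/3}(\cdot,y)$ is bounded uniformly in $y$, because $e^{-L/3}$ maps $L^2$ to $L^\infty$. By \eqref{ell1} and symmetry, $p_1\in W^{1,\infty}(\R^4)$.

Write $-\Delta G=\delta_0-\zeta$ with $\zeta\in C_c^\infty$. By \eqref{conj}, $LP(\cdot,y)=f_y$, where
\[
f_y(x)=-p_1(x,y)+\sqrt{b(y)/b(x)}\,\zeta(x-y)-\sqrt{b(y)}\,\Delta(b^{-1/2})(x)\,G(x-y).
\]
On any disc of radius $2$ we have $\norm{f_y}_{L^6}+\norm{P(\cdot,y)}_{L^1}\leq C$. By \eqref{ell1}, $P(\cdot,y)$ is bounded in $C^{1,2/3}$, and by symmetry $P$ is Lipschitz in $y$. For $|y-y'|\leq1$ we also have $\norm{f_y-f_{y'}}_{L^3}\leq C|y-y'|^{2/3}$ on such a disc. Applying \eqref{ell1} to $P(\cdot,y)-P(\cdot,y')$ gives (1).

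By \eqref{nash}, $R$ has the stated growth and its oscillation on balls of fixed radius is bounded. Applying \eqref{ell2} to $R(\cdot,y)-R(x_0,y)$ near $x_0$ bounds $\nabla_xR$ and $D_x^2R$. Hence $R$ is Lipschitz in $y$. Applying \eqref{ell1} to $R(\cdot,y)-R(\cdot,y')$ gives (2).

By (1) and (2),
\begin{equation}\label{gradbound}
|\nabla\Gamma(x,y)|+|\nabla g_b(x,y)|\leq C(1+|x-y|^{-1}).
\end{equation}
On the disc of centre $x$ and radius $r/4$, the functions $g_b(\cdot,y)-g_b(x,y)$ and $g_b(\cdot,y)-g_b(\cdot,y')$ are thus bounded by $C$ and $C|y-y'|/r$. They are annihilated by $L$, so (3) follows from \eqref{ell2} after rescaling.
\end{proof}

\begin{remark}
By the De Giorgi--Nash Liouville theorem, two symmetric fundamental solutions growing more slowly than every positive power of $|x|$ differ by a constant. So, up to a constant, $g_b$ is the kernel of \cite{Menard} under the assumptions of that paper. If $b$ is constant, $K(x,y)=\frac{(x-y)^\bot}{2\pi|x-y|^2}$.
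\end{remark}

Translation by $h$ changes $G$ and $\nabla G$ by at most $C|h|^{1/2}$ in $L^{4/3}$. Therefore, for $h\in\R^4$ with $|h|\leq1$ and $x\in\R^2$,
\begin{equation}\label{transl}
\int\big|\nabla\Gamma((x,y)+h)-\nabla\Gamma(x,y)\big|\,|f(y)|\dd y\leq C|h|^{1/2}\norm f_{1,4}.
\end{equation}
By \eqref{gradbound}, we also have $\norm{\Gamma f}_{W^{1,\infty}}\leq C\norm f_{1,4}$.

\subsection{Yudovich solutions}

\begin{lemma}\label{lem:velocity}
Let $\omega$ be a probability density with $\norm\omega_{L^p}\leq C_0\Theta(p)$ for all $p$. Let $0<\eta\leq1$ and $\rho=\omega*\chi_{\eta^6}$. With constants depending also on $C_0$, we have $|u[\omega]|\leq C$ and
\begin{gather}
|u[\omega](x)-u[\omega](x')|\leq C\eta\Lambda(\eta)\quad\text{if }|x-x'|\leq\eta,\label{osgood}\\
\norm{u[\rho]}_{W^{1,\infty}}\leq C\Lambda(\eta),\qquad\norm{u[\rho]-u[\omega]}_{L^\infty}\leq C\eta^3 .\label{mollvel}
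\end{gather}
\end{lemma}

\begin{proof}
The contribution of $R$ to the velocity is bounded in $W^{1,\infty}$. The function $\psi=\Gamma\omega$ is bounded in $W^{1,\infty}$ and satisfies
\[
-\Delta\psi=b(\omega-e^{-L}\omega)-\nabla\ln b\cdot\nabla\psi .
\]
The Calder\'on--Zygmund inequality gives $\norm{D^2\psi}_{L^p(\mathsf B_1)}\leq Cp\Theta(p)$ for $p\geq4$, on every unit disc. Morrey's inequality with $p=\ell(\eta)$ gives \eqref{osgood}.

The same $L^p$ bound holds for $\psi=\Gamma\rho$. In that case the right-hand side of the equation has $C^{0,1/2}$ norm at most $C\eta^{-18}$, hence so does $D^2\psi$. Comparing $D^2\psi(x)$ with its average on the disc of radius $\eta^{36}$, we find
\[
|D^2\psi(x)|\leq C+C\eta^{-72/p}p\Theta(p).
\]
For $p=\ell(\eta)$ this is at most $C\Lambda(\eta)$. The last estimate follows from \eqref{transl}.
\end{proof}

\begin{proposition}\label{prop:yudovich}
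Under Assumptions~\ref{ass:b} and~\ref{ass:omega}, there is a Yudovich solution with datum $\omega_0$ on every $[0,T]$. Any such solution is the image of $\omega_0$ by the flow of $v=u[\omega]-\alpha B$. This flow preserves $b\dd x$, and
\begin{equation}\label{Lp}
\norm{\omega(t)}_{L^p}\leq\frac{\sup b}{\inf b}\,\Theta(p).
\end{equation}
\end{proposition}

\begin{proof}
Consider any $\omega\in C([0,T],\mathcal P)$ with $\norm{\omega(t)}_{L^p}\leq C_0\Theta(p)$. The field $v$ is bounded and continuous, and it satisfies Osgood's condition by \eqref{osgood}. So it has a unique flow $X_t$, made of homeomorphisms. This flow is the limit of the flows of the Lipschitz fields $b^{-1}(bv)^\delta$, which preserve $b\dd x$ because $\div(bv)=0$. Hence $X_t$ preserves $b\dd x$, and the image of $\omega_0$ by $X_t$ satisfies \eqref{Lp}. If $\omega$ is a solution, it equals this image by the superposition principle \cite[Theorem~8.2.1]{AGS}.

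For existence, let $C_1$ bound $|v|$ under \eqref{Lp}. Consider the curves starting at $\omega_0$ that satisfy \eqref{Lp} and are $C_1$-Lipschitz for the $1$-Wasserstein distance. They form a convex set, which is compact in $C([0,T],\mathcal P)$ by the theorems of Prokhorov and Ascoli. The map $\omega\mapsto(X_t)_\#\omega_0$ sends this set to itself. It is continuous, because convergence in this set implies locally uniform convergence of the velocities, hence of the flows. Schauder's theorem gives a fixed point.
\end{proof}

Both of our stability estimates will be proved on short time intervals and then iterated.

\begin{lemma}\label{lem:iter}
Let $D:[0,T]\to[0,\infty)$, $A\geq2$ and $c,\bar\eta,\eta_*>0$, with $D(0)\leq\eta_*$. Assume that for all $\eta\in[\eta_*,\bar\eta]$ and $0\leq s\leq t\leq T$,
\[
D(s)\leq\eta\ \text{ and }\ t-s\leq c/\Lambda(\eta)\quad\Longrightarrow\quad D(t)\leq A\eta .
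\]
Then $D(t)\leq C\cM_{Ct}(\eta_*)$ whenever the right-hand side is at most $1$, where $C$ depends only on $A,c,\bar\eta$.
\end{lemma}

\begin{proof}
Let $\eta_k=A^k\eta_*$ and $t_k=\sum_{j=0}^kc/\Lambda(\eta_j)$. By induction, $D\leq A\eta_k$ on $[0,t_k]\cap[0,T]$ as long as $\eta_k\leq\bar\eta$. Since $\Lambda$ is nonincreasing,
\[
\int_{\eta_*}^{\eta_k}\frac{\dd r}{r\Lambda(r)}\leq\frac{\ln A}c\,t_k .
\]
Take $C=\max(c^{-1}\ln A,A^2,A/\bar\eta)$ and the first $k$ such that $\eta_k\geq\cM_{Ct}(\eta_*)$. Then $t_k\geq t$ and $\eta_k\leq A\cM_{Ct}(\eta_*)\leq\bar\eta$, which gives the result.
\end{proof}

\section{Point vortices}\label{sec:pv}

For a vector field $V$, let $k_V(x,y)=V(x)\cdot\nabla_x\Gamma(x,y)+V(y)\cdot\nabla_y\Gamma(x,y)$. By Proposition~\ref{prop:kernel},
\begin{equation}\label{kV}
k_V(x,y)=m_V(x,y)G(x-y)+k_V'(x,y),
\end{equation}
where
\begin{align*}
m_V&=\tfrac12\beta\big[(V\cdot\nabla\ln b)(x)+(V\cdot\nabla\ln b)(y)\big],\\
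k_V'&=\beta\,(V(x)-V(y))\cdot\nabla G(x-y)+V(x)\cdot\nabla_xP+V(y)\cdot\nabla_yP .
\end{align*}
Note that $|k_V'|\leq C\norm V_{W^{1,\infty}}$ and that $m_B=0$. We define the local energies
\[
E(Q_N)=\frac1{N^2}\sum_{i\neq j}\Gamma(q_i,q_j),\qquad E(\omega)=\iint\Gamma\dd\omega\dd\omega ,
\]
with $\Gamma=+\infty$ on the diagonal. The quantities $1+E(Q_N)$ and $1+\cE_1(Q_N)$ are comparable.

\begin{proposition}\label{prop:pv}
System \eqref{pv} has a unique global solution, and for $t\geq0$
\begin{equation}\label{Ebound}
1+\cE_1(Q_N(t))\leq Ce^{Ct}\big(1+\cE_1(Q_N(0))+\alpha_Nt\big).
\end{equation}
Moreover, if $\nabla\phi\in W^{1,\infty}$, then
\begin{equation}\label{testpv}
\Big|\frac{\mathrm d}{\mathrm dt}\int\phi\dd\omega_N+\alpha_N\int B\cdot\nabla\phi\dd\omega_N\Big|\leq C\norm{\nabla\phi}_{W^{1,\infty}}\big(1+\cE_1(Q_N(t))\big).
\end{equation}
The constants depend only on $b$.
\end{proposition}

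\begin{proof}
By Proposition~\ref{prop:kernel}(3), the system is locally Lipschitz away from collisions. It reads
\[
\dot q_i=-\frac{H_i^\bot}{b(q_i)}+Z(q_i)-\alpha_NB(q_i),\qquad H_i=\frac1N\sum_{j\neq i}\nabla_x\Gamma(q_i,q_j),
\]
where
\[
Z(x)=-\frac1{b(x)}\int\nabla_x^\bot R(x,y)\dd\omega_N(y)+\frac{(\nabla_x^\bot R)(x,x)}{Nb(x)}
\]
is bounded in $W^{1,\infty}$. Since $H_i\cdot H_i^\bot=0$,
\begin{equation}\label{Edot}
\frac{\mathrm d}{\mathrm dt}E(Q_N)=\frac2N\sum_iH_i\cdot\dot q_i=\frac1{N^2}\sum_{i\neq j}(k_Z-\alpha_Nk_B)(q_i,q_j).
\end{equation}
By \eqref{kV}, this is at most $C(1+E(Q_N)+\alpha_N)$ in absolute value. This gives \eqref{Ebound} and excludes collisions in both time directions. The speeds are then bounded on bounded time intervals, so the solution is global.

Finally, with $V=\nabla^\bot\phi/b$, the expression inside the absolute value in \eqref{testpv} equals $\int Z\cdot\nabla\phi\dd\omega_N+\frac1{2N^2}\sum_{i\neq j}k_V(q_i,q_j)$. We conclude with \eqref{kV}.
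\end{proof}

\begin{lemma}\label{lem:NC}
Assume that $\omega_N\to\omega$ weakly in $\mathcal P$. Then \eqref{NC} holds if and only if $E(\omega)<\infty$ and $E(Q_N)\to E(\omega)$.
\end{lemma}

\begin{proof}
The kernel $\Gamma_\delta=\Gamma-\frac\beta{2\pi}\ln_+\frac\delta{|x-y|}$ extends to a bounded continuous function, and it increases to $\Gamma$ as $\delta\downarrow0$. Up to an error $O_\delta(1/N)$, the difference $E(Q_N)-\iint\Gamma_\delta\dd\omega_N^{\otimes2}$ lies between $c\,\cE_\delta(Q_N)$ and $C\cE_\delta(Q_N)$. Let $N\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{remark}\label{rem:menard}
Suppose in addition that $\int|x|\dd\omega_N$ is bounded and $E(\omega)<\infty$. As $R$ has logarithmic growth, $\frac1{N^2}\sum_{i\neq j}R(q_i,q_j)\to\iint R\dd\omega\dd\omega$. So \eqref{NC} is then equivalent to the convergence of the $g_b$-energy. In particular the hypotheses of \cite{Menard} imply ours. In both regimes the bound on the first moment propagates, by Proposition~\ref{prop:pv} with $\phi=\sqrt{1+|x|^2}$. Thus Theorem~\ref{thm:main} also gives the convergence of the $g_b$-energy at time $t$.
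\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
For large $N$ we have $\alpha_N\geq1$ and $\eta^2:=(1+\cE_1(Q_N(0)))/\alpha_N\leq1$. By \eqref{Ebound}, $1+\cE_1(\overline Q_N(t))\leq C_T\alpha_N\eta^2$ for $t\leq T$.

Fix $t\leq T$ and $\phi$ with $|\phi|,|\nabla\phi|\leq1$. Let $\phi_s$ solve $\partial_s\phi_s=B\cdot\nabla\phi_s$ with $\phi_t=\phi$. It is bounded in $W^{1,\infty}$ by $C_T$, and $\int\phi\dd\overline\omega(t)=\int\phi_0\dd\omega_0$. Its mollification $\psi_s=\phi_s*\chi_\eta$ satisfies
\[
|\psi_s-\phi_s|+|\partial_s\psi_s-B\cdot\nabla\psi_s|\leq C_T\eta,\qquad\norm{\nabla\psi_s}_{W^{1,\infty}}\leq C_T/\eta .
\]
By \eqref{testpv}, $|\frac{\mathrm d}{\mathrm ds}\int\psi_s\dd\overline\omega_N(s)|\leq C_T\eta$. Integrating in $s$ proves the estimate.

Now assume \eqref{NC} at time zero. By Lemma~\ref{lem:NC}, $E(Q_N(0))\to E(\omega_0)<\infty$. Hence $\omega_0$ has no atoms, and neither has $\overline\omega(s)$. The kernel $k_B$ is bounded and continuous off the diagonal, so \eqref{Edot} gives
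\[
E(\overline Q_N(t))\longrightarrow E(\omega_0)-\int_0^t\iint k_B\dd\overline\omega(s)^{\otimes2}\dd s .
\]
The limit is $E(\overline\omega(t))$, as one sees by differentiating $\Gamma$ along two trajectories of $-B$. We conclude by Lemma~\ref{lem:NC}.
\end{proof}

\section{Properties of the modulated energy}\label{sec:energy}

To prepare Section~\ref{sec:pairs}, we allow the vortices to be grouped in pairs. Let $\sim$ be an equivalence relation on $\{1,\dots,N\}$ whose classes have at most two elements. For Theorem~\ref{thm:main} it is just equality.

In this section $\rho$ is a probability density with $\norm\rho_{L^4}\leq C$. For a symmetric kernel $k$ we set
\[
\langle k\rangle=\frac1{N^2}\sum_{i\not\sim j}k(q_i,q_j)-2\iint k\dd\omega_N\dd\rho+\iint k\dd\rho\dd\rho .
\]
From now on $\cF(Q_N,\rho)=\langle\Gamma\rangle$, and $\cE_\epsilon^\sim$ denotes $\cE_\epsilon$ with the sum restricted to $i\not\sim j$.

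For $f\in L^2$ let $\norm f_*^2=\int f\,\Gamma f$. As an operator, $\Gamma=\int_0^1e^{-tL}\dd t$. The spectral theorem shows that $h=\Gamma f$ is in $H^2$ and that
\begin{equation}\label{spectral}
f=Lh+e^{-L}f,\qquad\int b^{-1}|\nabla h|^2\leq\norm f_*^2,\qquad\norm{e^{-L}f}_{L^2}\leq\norm f_* .
\end{equation}

Let $0<\epsilon\leq\frac14$ and $g^{(\epsilon)}=g*\chi_\epsilon*\chi_\epsilon$. By Newton's theorem, $(g-g^{(\epsilon)})(x)=\frac1{2\pi}\int\ln_+\frac{|z|}{|x|}(\chi_\epsilon*\chi_\epsilon)(z)\dd z$, so
\begin{equation}\label{newton}
c\ln_+\frac\epsilon{|x|}\leq(g-g^{(\epsilon)})(x)\leq\frac1{2\pi}\ln_+\frac{2\epsilon}{|x|}.
\end{equation}
The function $G-g$ is Lipschitz, $G\geq0$, and $G*\chi_\epsilon*\chi_\epsilon\leq C|\ln\epsilon|$. Hence a kernel $k=m(x,y)G(x-y)$ with $\norm m_{W^{1,\infty}}\leq C$ satisfies
\begin{equation}\label{smear}
|k^\epsilon|\leq C|\ln\epsilon|,\qquad(k-k^\epsilon)(x,y)=m(x,y)(g-g^{(\epsilon)})(x-y)+O(\epsilon|\ln\epsilon|).
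\end{equation}
Finally, expanding the square gives, for any symmetric kernel $k$,
\begin{equation}\label{expand}
\begin{aligned}
\langle k\rangle-\iint k\dd(\omega_N^\epsilon-\rho)^{\otimes2}={}&\frac1{N^2}\sum_{i\not\sim j}(k-k^\epsilon)(q_i,q_j)-\frac1{N^2}\sum_{i\sim j}k^\epsilon(q_i,q_j)\\
&-2\iint k\dd(\omega_N-\omega_N^\epsilon)\dd\rho .
\end{aligned}
\end{equation}
The second sum has at most $2N$ terms.

\begin{proposition}\label{prop:coerc}
For $0<\epsilon\leq\frac14$,
\[
\norm{\omega_N^\epsilon-\rho}_*^2+c\,\cE^\sim_\epsilon(Q_N)\leq\cF(Q_N,\rho)+C(\epsilon+N^{-1})|\ln\epsilon| .
\]
\end{proposition}

\begin{proof}
Take $k=\Gamma=\beta G+P$ in \eqref{expand}. By \eqref{newton} and \eqref{smear}, the first term on the right is at least $c\,\cE_\epsilon^\sim-C\epsilon|\ln\epsilon|$ and the second is $O(|\ln\epsilon|/N)$. The third is $O(\epsilon)$ because $\Gamma\rho$ is Lipschitz.
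\end{proof}

\begin{proposition}\label{prop:comm}
Let $N\geq2$, $\sqrt{\ln N/N}\leq\eta\leq\frac14$ and $\cF^*=|\cF(Q_N,\rho)|+\eta^2$. For vector fields $V\in W^{1,\infty}$ and $F\in L^1\cap L^4$,
\begin{align}
|\langle k_V\rangle|&\leq C\norm V_{W^{1,\infty}}\cF^*,\label{comm}\\
\Big|\int F\cdot\nabla\Gamma(\omega_N-\rho)\Big|&\leq C\norm F_{1,4}\sqrt{\cF^*}.\label{linear}
\end{align}
\end{proposition}

\begin{proof}
Let $\epsilon=\eta^3$, $\delta=\eta^6$, $f=\omega_N^\delta-\rho$ and $h=\Gamma f$. Proposition~\ref{prop:coerc}, applied at both scales, gives
\[
\norm f_*^2+\cE_\epsilon^\sim(Q_N)\leq C\cF^* .
\]
By \eqref{transl}, replacing $\omega_N$ with $\omega_N^\delta$ in \eqref{linear} costs $C\delta^{1/2}\norm F_{1,4}$. So \eqref{linear} follows from \eqref{spectral} and the Cauchy--Schwarz inequality.

For \eqref{comm}, assume $\norm V_{W^{1,\infty}}=1$. We have
\[
\iint k_V(x,y)f(x)f(y)\dd x\dd y=2\int V\cdot\nabla h\,(Lh+e^{-L}f),
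\]
and integration by parts gives
\[
\int V\cdot\nabla h\,Lh=\int\Big(\frac1b\sum_{n,n'}\partial_nV_{n'}\,\partial_nh\,\partial_{n'}h-\frac12\div\Big(\frac Vb\Big)|\nabla h|^2\Big).
\]
By \eqref{spectral}, the double integral is $O(\norm f_*^2)$.

It remains to bound the right-hand side of \eqref{expand} for $k=k_V$, at the scale $\delta$. The function $x\mapsto\int k_V(x,y)\rho(y)\dd y$ is $\frac12$-H\"older by \eqref{transl}, so the third term is $O(\eta^3)$. By \eqref{kV} and \eqref{smear}, the second is $O(|\ln\delta|/N)=O(\eta^2)$.

For the first term, $k_V'-(k_V')^\delta$ is bounded everywhere. Where $|x-y|\geq\epsilon/2$ it is $O(\delta/\epsilon+\delta^{2/3})$. Treating $m_VG$ with \eqref{newton} and \eqref{smear}, we get
\[
|k_V-k_V^\delta|(x,y)\leq C\eta^3+C\ln_+\frac\epsilon{|x-y|}.
\]
So the first term is at most $C(\eta^3+\cE_\epsilon^\sim)\leq C\cF^*$.
\end{proof}

\section{Mean-field limit}\label{sec:mfl}

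Let $a>0$ and $d=e^{-4\pi aN}$, so that $g(x)=2aN$ when $|x|=d$. For even $N$, we say that $Q_N$ is \emph{$a$-paired} if
\[
d^2/2\leq b(q_{2k-1})|q_{2k-1}-q_{2k}|^2\leq5d^2\qquad\text{for }1\leq k\leq N/2 .
\]
The classes of $\sim$ are then the sets $\{2k-1,2k\}$. By convention, every configuration is $0$-paired, with $\sim$ the equality.

Inside a pair, $G(q_i-q_j)=2aN+O(1)$. By Proposition~\ref{prop:kernel} and \eqref{kV}, an $a$-paired configuration therefore satisfies
\begin{equation}\label{pairid}
\begin{aligned}
\frac1{N^2}\sum_{i\sim j,\ i\neq j}\Gamma(q_i,q_j)&=2a\int b\dd\omega_N+O(N^{-1}),\\
\frac1{N^2}\sum_{i\sim j,\ i\neq j}k_V(q_i,q_j)&=2a\int V\cdot\nabla b\dd\omega_N+O(N^{-1}\norm V_{W^{1,\infty}}).
\end{aligned}
\end{equation}
These identities are trivial when $a=0$.

\begin{proposition}\label{prop:stab}
Let $\omega$ be a Yudovich solution on $[0,T]$ with parameter $\alpha$. Let $N\geq2$ and $a\geq0$, and let $Q_N$ be a solution of \eqref{pv} which is $a$-paired on $[0,T]$. Define $D=D_N$ by \eqref{defD}, with $\cF$ as in Section~\ref{sec:energy}, and let
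\[
\eta_*=D(0)+|\alpha_N+a-\alpha|+\sqrt{\ln N/N}.
\]
Then $D(t)\leq C\cM_{Ct}(\eta_*)$ whenever the right-hand side is at most $1$.
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:iter}. Fix $\eta\in[\eta_*,e^{-4}]$ and a time $s$ with $D(s)\leq\eta$, and write $\Lambda=\Lambda(\eta)$. Set
\[
v=u[\omega]-\alpha B,\qquad\rho=\omega*\chi_{\eta^6},\qquad J=(v\omega)*\chi_{\eta^6},\qquad\nu=\omega_N-\rho .
\]
Then $\partial_t\rho+\div J=0$. By \eqref{gradbound}, $|\Gamma\rho-\Gamma\omega|\leq C\eta^6$, so $\cF(Q_N,\rho)=\cF(Q_N,\omega)+O(\eta^6)$. In particular $\cF^*\leq C(D+\eta)^2$ in Proposition~\ref{prop:comm}.

Let $H(x)=\int_{y\neq x}\nabla_x\Gamma(x,y)\dd\nu(y)$. System \eqref{pv} can be written
\begin{equation}\label{qdot}
\dot q_i=\big(-b^{-1}H^\bot+V+aB\big)(q_i),
\end{equation}
where
\[
V(x)=u[\rho](x)-(\alpha_N+a)B(x)-\frac1{b(x)}\int\nabla_x^\bot R(x,y)\dd\nu(y)+\frac{(\nabla_x^\bot R)(x,x)}{Nb(x)}.
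\]
By Proposition~\ref{prop:kernel}(2) and Lemma~\ref{lem:velocity}, $\norm V_{W^{1,\infty}}\leq C\Lambda$ and $|V-v|\leq C(D+\eta)$. Since $v$ is $\frac12$-H\"older, we also have $|v\rho-J|\leq C\eta^3\rho$. Hence
\begin{equation}\label{defect}
\norm{V\rho-J}_{1,4}\leq C(D+\eta).
\end{equation}
For any $W\in W^{1,\infty}$ we have $2\int W\cdot H\dd\nu=\iint_{x\neq y}k_W\dd\nu^{\otimes2}$. So \eqref{comm} and \eqref{pairid} give
\begin{equation}\label{key}
\Big|\int W\cdot H\dd\nu-a\int W\cdot\nabla b\dd\omega_N\Big|\leq C\norm W_{W^{1,\infty}}(D+\eta)^2 .
\end{equation}

\begin{claim}\label{cl:energy}
For $t\geq s$, $\displaystyle|\cF(Q_N(t),\omega(t))|\leq C\eta^2+C\Lambda\int_s^t(D+\eta)^2$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\widetilde\cF=\iint_{x\neq y}\Gamma\dd\nu^{\otimes2}-2a\int b\dd\omega_N$. By \eqref{pairid}, $\widetilde\cF=\cF(Q_N,\omega)+O(\eta^2)$. From \eqref{qdot} and $H\cdot H^\bot=0$ we get
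\begin{align*}
\frac{\mathrm d}{\mathrm dt}\iint_{x\neq y}\Gamma\dd\nu^{\otimes2}&=2\int H\cdot(V+aB)\dd\omega_N-2\int H\cdot J,\\
\frac{\mathrm d}{\mathrm dt}\int b\dd\omega_N&=\int(H\cdot B+V\cdot\nabla b)\dd\omega_N .
\end{align*}
The terms containing $H\cdot B$ cancel, and
\[
\frac12\frac{\mathrm d\widetilde\cF}{\mathrm dt}=\int V\cdot H\dd\nu-a\int V\cdot\nabla b\dd\omega_N+\int H\cdot(V\rho-J).
\]
By \eqref{key}, \eqref{linear} and \eqref{defect}, this is $O(\Lambda(D+\eta)^2)$.
\end{proof}

\begin{claim}\label{cl:BL}
For $0\leq t-s\leq1/\Lambda$, $\displaystyle\norm{\omega_N(t)-\omega(t)}_{\BL}\leq C\eta+\frac{C\Lambda}\eta\int_s^t(D+\eta)^2$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $|\phi|,|\nabla\phi|\leq1$. For $\tau\in[s,t]$, let $\phi_\tau$ solve $\partial_\tau\phi_\tau+V\cdot\nabla\phi_\tau=0$ with $\phi_t=\phi$. It is bounded in $W^{1,\infty}$. Set $\psi=\phi_\tau*\chi_\eta$ and $W=\nabla^\bot\psi/b$. Then
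\[
|\partial_\tau\psi+V\cdot\nabla\psi|\leq C\Lambda\eta,\qquad|W|\leq C,\qquad\norm W_{W^{1,\infty}}\leq C/\eta .
\]
We have $-b^{-1}\nabla\psi\cdot H^\bot=W\cdot H$ and $B\cdot\nabla\psi=-W\cdot\nabla b$. So \eqref{qdot} gives
\begin{align*}
\frac{\mathrm d}{\mathrm d\tau}\int\psi\dd\nu={}&\int(\partial_\tau\psi+V\cdot\nabla\psi)\dd\nu+\int\nabla\psi\cdot(V\rho-J)+\int\rho\,W\cdot H\\
&+\int W\cdot H\dd\nu-a\int W\cdot\nabla b\dd\omega_N .
\end{align*}
The first line is $O(\Lambda\eta+D+\eta)$ by \eqref{defect} and \eqref{linear}. The second is $O((D+\eta)^2/\eta)$ by \eqref{key}. Finally, $\int\psi\dd\nu$ is $O(\eta)$ at time $s$, and it equals $\int\phi\dd(\omega_N-\omega)+O(\eta)$ at time $t$.
\end{proof}

Let $A\geq2$. If $D\leq A\eta$ on $[s,t]$ and $t-s\leq(A+1)^{-2}\Lambda^{-1}$, the two claims give $D(t)\leq C_1\eta$, with $C_1$ independent of $A$. Take $A=C_1+2$. Since $D$ is continuous, it stays below $A\eta$ on the whole interval of length $(A+1)^{-2}\Lambda^{-1}$. Lemma~\ref{lem:iter} concludes the proof.
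\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\omega$ be any Yudovich solution with datum $\omega_0$; one exists by Proposition~\ref{prop:yudovich}. We have
\[
\cF(Q_N(0),\omega_0)=E(Q_N(0))-E(\omega_0)-2\int\Gamma\omega_0\dd(\omega_N(0)-\omega_0),
\]
and $\Gamma\omega_0\in W^{1,\infty}$. So $D_N(0)\to0$ by Lemma~\ref{lem:NC}. Proposition~\ref{prop:stab} with $a=0$ gives the quantitative estimate, and $\sup_{t\leq T}D_N(t)\to0$. The statement on $\cE_\delta$ follows from Proposition~\ref{prop:coerc}.

The sequence $\omega_N(t)$ cannot have two limits, so the Yudovich solution is unique. Suitable initial configurations always exist: independent samples of $\omega_0$ satisfy the hypotheses almost surely, by the strong law of large numbers for $U$-statistics.
\end{proof}

\section{Flat lakes}\label{sec:flat}

Here $b$ is constant, $K(x)=x^\bot/(2\pi|x|^2)$ and $u=K*\omega$. We write $\Pi(t)=\Pi(\mu(t),\omega(t))$, which is continuous in $t$. By truncation and approximation in time, the weak formulation of Definition~\ref{def:measure} extends to bounded test functions $\phi(t,x)$ such that $\partial_t\phi$, $\nabla\phi$ and $D^2\phi$ are bounded and continuous.

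\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Fix $\eta\leq e^{-4}$. Write $\ell=\ell(\eta)=\ln\frac1\eta$ and $\Lambda=\Lambda(\eta)=\ell\Theta(\ell)$, and set
\[
\epsilon=\frac\eta{200\,\ell},\qquad K_\epsilon=K\mathbf 1_{|x|>\epsilon}.
\]
The first step is that closeness in $\Pi$ controls the velocity created outside a disc of radius $\epsilon$.

\begin{claim}\label{cl:field}
At any time at which $\Pi<\eta$, and for every $x$,
\[
\epsilon^{-1}\mu(\{y\,;\,|x-y|\leq\eta\})\leq C\eta\Lambda,\qquad|K_\epsilon*\mu(x)-u(x)|\leq C\eta\Lambda .
\]
\end{claim}

\begin{proof}[Proof of the claim]
By H\"older's inequality with $p=\ell$, a disc of radius $r\geq\eta$ has $\omega$-measure at most $Cr^2\Theta(\ell)$. By definition of $\Pi$, a disc of radius $\eta$ thus has $\mu$-measure at most $C\eta^2\Theta(\ell)$. This is the first bound.

Let $\widetilde K(x)=x^\bot/(2\pi\max(|x|,\eta)^2)$. We have $|K_\epsilon-\widetilde K|\leq\epsilon^{-1}\mathbf 1_{|x|\leq\eta}$, so $|K_\epsilon-\widetilde K|*\mu\leq C\eta\Lambda$. H\"older's inequality gives $|K-\widetilde K|*\omega\leq C\eta\Theta(\ell)$.

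By Strassen's theorem \cite{Strassen}, there are random variables $X$ and $Y$, with laws $\mu$ and $\omega$, such that $\mathbb P(|X-Y|>\eta)\leq\eta^2$. Therefore
\begin{align*}
|\widetilde K*(\mu-\omega)(x)|&\leq\mathbb E|\widetilde K(x-X)-\widetilde K(x-Y)|\\
&\leq C\eta+C\eta\int\frac{\omega(y)\dd y}{\max(|x-y|,\eta)^2}.
\end{align*}
A dyadic decomposition bounds the last integral by $C\ell\Theta(\ell)$.
\end{proof}

\begin{claim}\label{cl:step}
There is $c>0$ with the following property. If $0\leq t-s\leq c/\Lambda$, $\Pi(s)<\eta/20$ and $\Pi<\eta$ on $[s,t]$, then $\Pi(t)\leq\eta/2$.
\end{claim}

\begin{proof}[Proof of the claim]
By \eqref{osgood}, the field $v=u*\chi_\eta$ satisfies $|\nabla v|\leq C\Lambda$ and $|v-u|\leq C\eta\Lambda$. For $\tau\in[s,t]$, let $Y_\tau$ be its flow from time $\tau$ to time $t$. For $c$ small, $Y_\tau$ is $2$-Lipschitz.

Let $A$ be closed and nonempty, and let $h_\tau=\dist(Y_\tau(\cdot),A)$. This function is $2$-Lipschitz and is transported by $v$. Its mollification $h^\epsilon=h_\tau*\chi_\epsilon$ satisfies
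\[
|h^\epsilon-h_\tau|\leq2\epsilon,\quad|\nabla h^\epsilon|\leq2,\quad|D^2h^\epsilon|\leq C/\epsilon,\quad|\partial_\tau h^\epsilon+v\cdot\nabla h^\epsilon|\leq C\Lambda\epsilon .
\]
Let $S(y)=1/(1+e^{-y})$. We have $|S''|\leq S'$, and hence $S'(y+z)\leq e^{|z|}S'(y)$. With a constant $C_2$ to be chosen, set
\[
r(\tau)=\frac\eta{20}+C_2\eta\Lambda(t-\tau),\qquad\phi_\tau=S\Big(\frac{r-h^\epsilon}\epsilon\Big),\qquad w=\frac1\epsilon S'\Big(\frac{r-h^\epsilon}\epsilon\Big)>0 .
\]
Then $\nabla\phi_\tau=-w\nabla h^\epsilon$ and $|D^2\phi_\tau|\leq Cw/\epsilon$. Moreover $w(y)\leq e^2w(x)$ when $|x-y|\leq\epsilon$.

We split the double integral in the weak formulation at $|x-y|=\epsilon$. On $\{|x-y|\leq\epsilon\}$ the integrand is at most $Cw(x)/\epsilon$ in absolute value. By Claim~\ref{cl:field}, this part is at most $C\eta\Lambda\int w\dd\mu$. By antisymmetry, the other part equals $\int\nabla\phi_\tau\cdot(K_\epsilon*\mu)\dd\mu$. Using Claim~\ref{cl:field} again, we get
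\begin{align*}
\frac{\mathrm d}{\mathrm d\tau}\int\phi_\tau\dd\mu&\leq\int w\,\big(\dot r-\partial_\tau h^\epsilon-(K_\epsilon*\mu)\cdot\nabla h^\epsilon+C\eta\Lambda\big)\dd\mu\\
&\leq(C-C_2)\,\eta\Lambda\int w\dd\mu .
\end{align*}
Choose $C_2$ so that this is nonpositive. Then take $c$ small enough that $r(s)\leq\eta/10$.

Since $\eta/20=10\ell\epsilon$, we have $\phi_t\geq1-e^2\eta^{10}$ on $A$, and $\phi_s\leq e^2\eta^{10}$ where $h_s>3\eta/20$. Using then $\Pi(s)<\eta/20$, we obtain
\begin{align*}
\mu(t)(A)&\leq\mu(s)(\{h_s\leq3\eta/20\})+2e^2\eta^{10}\\
&\leq\omega(s)(\{h_s\leq\eta/4\})+\eta^2/400+2e^2\eta^{10}.
\end{align*}
Along a trajectory of $u$, the function $h_\tau$ varies at a rate at most $2\norm{u-v}_{L^\infty}\leq C\eta\Lambda$. For $c$ small, its total variation on $[s,t]$ is at most $\eta/4$. Since $\omega$ is transported by $u$, this gives $\omega(s)(\{h_s\leq\eta/4\})\leq\omega(t)(A_{\eta/2})$. We conclude that
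\[
\mu(t)(A)\leq\omega(t)(A_{\eta/2})+\eta^2/4 .\qedhere
\]
\end{proof}

By continuity, $\Pi(s)<\eta/20$ implies $\Pi<\eta$ on $[s,s+c/\Lambda(\eta)]$. As $\Lambda$ is nonincreasing, Lemma~\ref{lem:iter} applies with $A=21$, $\bar\eta=e^{-4}/21$ and any positive $\eta_*\geq\Pi(0)$. This proves the estimate. Statements (1) and (2) follow because $\cM_t(\eta)\to0$ as $\eta\to0$.
\end{proof}

\section{Vortex pairs}\label{sec:pairs}

In this section we prove Theorem~\ref{thm:pairs}. By Proposition~\ref{prop:stab}, it is enough to find configurations which remain $a$-paired on $[0,T]$. Constants may now depend on $a$, $T$, $\omega_0$ and $\sup_N\alpha_N$.

We write $N=2M$, $d=e^{-4\pi aN}$ and $(x_k,y_k)=(q_{2k-1},q_{2k})$. We set
\[
z_k=\frac{x_k+y_k}2,\qquad I_k=b(x_k)|x_k-y_k|^2,\qquad\varrho=\min_{i\not\sim j}|q_i-q_j| .
\]

\subsection{An adiabatic invariant}

\begin{lemma}\label{lem:adiabatic}
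There is an absolute constant $\kappa\in(0,\frac14)$ such that the following holds for $r=d^\kappa$ and large $N$. If $Q_N$ is $a$-paired and $\varrho\geq r$ on $[0,t_1]\subset[0,T]$, then $|\ln(I_k(t)/I_k(0))|\leq d^{1/4}$ on $[0,t_1]$ for every $k$.
\end{lemma}

\begin{proof}
In this proof $O'(X)$ denotes a quantity bounded by $C(N/r)^nX$, for some absolute integer $n$. We drop the index $k$ and write $\xi=x-y$. Let
\begin{gather*}
\Psi_t=\alpha_Nb+\frac1N\sum_{j\neq2k-1,2k}g_b(\cdot,q_j(t)),\\
\Phi_t(x',y')=\frac1N\big(g(\xi(t))\beta+P+R\big)(x',y')+\Psi_t(x')+\Psi_t(y').
\end{gather*}
The function $\Phi_t$ is symmetric. With $Y_t(x',y')=-b(x')^{-1}\nabla_{x'}^\bot\Phi_t(x',y')$, we have
\[
\dot x=\frac1{2\pi N}\sqrt{\frac{b(y)}{b(x)}}\frac{\xi^\bot}{|\xi|^2}+Y_t(x,y),
\]
and the same equation with $x$ and $y$ exchanged. By Proposition~\ref{prop:kernel}, $Y_t$ is $O'(1)$ in $C^{0,2/3}$ within distance $r/4$ of $(z,z)$. Hence
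\begin{align}
\dot\xi&=\frac{1+O(d^2)}{\pi N}\frac{\xi^\bot}{|\xi|^2}+U_t,\qquad U_t:=Y_t(x,y)-Y_t(y,x)=O'(d^{2/3}),\label{xidot}\\
\dot z&=-\frac{\xi\cdot\nabla\ln b(z)}{4\pi N}\frac{\xi^\bot}{|\xi|^2}+Y_t(z,z)+O'(d^{2/3}).\label{zdot}
\end{align}

Fix $t_0$ and denote by $\xi_0,z_0,\Phi,Y$ the values at that time. Let $\varpi=1/(\pi N|\xi_0|^2)$. We work on one period $[t_0,t_0+2\pi/\varpi]$, whose length is $O'(d^2)$.

On this period, $z=z_0+O'(d^2)$ and $|\xi|=|\xi_0|+O'(d^{8/3})$. The angular velocity of $\xi$ is then $\varpi+O'(d^{-1/3})$. Let $\xi^*$ be $\xi_0$ rotated by the angle $\varpi(t-t_0)$, and let $x^*=z_0+\xi^*/2$ and $y^*=z_0-\xi^*/2$. We get
\[
\xi=\xi^*+O'(d^{8/3}),\qquad(x,y)=(x^*,y^*)+O'(d^2).
\]
Every vortex moves by $O'(d)$ during the period, and $g(\xi)-g(\xi_0)=O'(d)$. By Proposition~\ref{prop:kernel}(3), $Y_t-Y$ is $O'(d)$ in $W^{1,\infty}$ near $(z_0,z_0)$. So $U_t=U^*+O'(d^{4/3})$ with $U^*=Y(x^*,y^*)-Y(y^*,x^*)$, and \eqref{xidot} gives
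\[
\frac{\mathrm d}{\mathrm dt}\ln|\xi|^2=\frac{2\,\xi^*\cdot U^*}{|\xi_0|^2}+O'(d^{1/3}).
\]

Put $n_0=\nabla\ln b(z_0)$ and $Y_0=Y(z_0,z_0)$. We use the symmetry of $\Phi$ and expand $1/b$ around $z_0$:
\begin{align*}
\xi^*\cdot U^*&=\xi^{*\bot}\cdot\Big(\frac{\nabla_1\Phi}{b(x^*)}-\frac{\nabla_2\Phi}{b(y^*)}\Big)(x^*,y^*)\\
&=\frac2{\varpi b(z_0)}\frac{\mathrm d}{\mathrm dt}\Phi(x^*,y^*)-(\xi^*\cdot n_0)(\xi^*\cdot Y_0)+O'(d^{8/3}).
\end{align*}
Over the period, the first term has mean zero and the second has mean $-\frac12|\xi_0|^2n_0\cdot Y_0$. So the mean of $\frac{\mathrm d}{\mathrm dt}\ln|\xi|^2$ is $-n_0\cdot Y_0+O'(d^{1/3})$. On the other hand, $(\xi^*\cdot n_0)(\xi^{*\bot}\cdot n_0)$ has mean zero. By \eqref{zdot}, the mean of $\frac{\mathrm d}{\mathrm dt}\ln b(z)$ is therefore $n_0\cdot Y_0+O'(d^{2/3})$.

Thus $\ln(b(z)|\xi|^2)$ varies over a period by $O'(d^{1/3})$ times its length. Over part of a period it varies by $O'(d^{5/3})$. Summing over consecutive periods and using $b(x)/b(z)=1+O(d)$, we get $\ln(I_k(t)/I_k(0))=O'(d^{1/3})$. This is at most $d^{1/4}$ if $\kappa$ is small enough and $N$ is large.
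\end{proof}

\subsection{Absence of close encounters}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $\omega$ be the Yudovich solution with parameter $\alpha+a$, and let $r=d^\kappa$. We draw the initial pairs independently. The point $x_k$ has law $\omega_0$, and
\[
y_k=x_k+d\,b(x_k)^{-1/2}\zeta_k ,
\]
where $\zeta_k$ is independent of $x_k$ and uniform on $\{1\leq|\zeta|\leq2\}$. Thus $d^2\leq I_k(0)\leq4d^2$.

Set $f_0=\omega_0/b$ and $\mathcal H=\int\omega_0\ln f_0$, which is finite. For a suitable sequence $\epsilon_N\to0$, the event
\[
\mathcal G_N=\Big\{\varrho(0)>4r,\quad D_N(0)\leq\epsilon_N,\quad\frac1M\sum_k\ln f_0(x_k(0))\leq\mathcal H+\epsilon_N\Big\}
\]
has probability tending to one. Indeed, $\mathbb P(\varrho(0)\leq4r)\leq CM^2r^2$. When $\varrho(0)>4r$, replacing each $y_k$ by $x_k$ changes $\cF$ by $O(d/r)$. The rest is the law of large numbers, for sums and for $U$-statistics. On $\mathcal G_N$, \eqref{pairid} gives
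\begin{equation}\label{excess}
E(Q_N(0))=E(\omega_0)+2a\int b\,\omega_0+o(1).
\end{equation}

Let $\tau=\min(T,\inf\{t\,;\,\varrho(t)\leq r\})$. By Lemma~\ref{lem:adiabatic} and continuity, $Q_N$ is $a$-paired on $[0,\tau]$. Proposition~\ref{prop:stab} then gives
\begin{equation}\label{stopped}
\sup_{t\leq\tau}\norm{\omega_N(t)-\omega(t)}_{\BL}\longrightarrow0\qquad\text{uniformly on }\mathcal G_N .
\end{equation}
By \eqref{excess} and Proposition~\ref{prop:pv}, we also have $\int|x|\dd\omega_N(t)\leq C$ on $\mathcal G_N$ for $t\leq T$.

\begin{claim}\label{cl:density}
Let $\epsilon\in(0,1)$. There are functions $w_t\geq0$, bounded uniformly in $t\leq T$ and with $\int w_t\leq1+\epsilon$, such that the following holds for large $N$ and all $t\leq T$. Restricted to the event $\mathcal G_N\cap\{t\leq\tau\}$, the law of $(x_1(t),\dots,x_M(t))$ has density at most $Ce^{3\epsilon M}w_t^{\otimes M}$.
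\end{claim}

\begin{proof}[Proof of the claim]
Take $f=f_0^\delta+\epsilon'(1+|x|)^{-3}$. Choosing $\epsilon'$ and then $\delta$ small, we have $\int bf\leq1+\epsilon$ and $\int\omega_0\ln f\geq\mathcal H-\epsilon$. Let $f_t=f\circ X_t^{-1}$, where $X_t$ is the flow transporting $\omega$, and let $w_t=bf_t$. By Proposition~\ref{prop:yudovich},
\[
\int w_t\leq1+\epsilon,\qquad\int\omega(t)\ln f_t\geq\mathcal H-\epsilon .
\]
The function $\ln f_t(x)$ is continuous in $(t,x)$ and grows logarithmically in $x$. By \eqref{stopped} and the moment bound, $\frac1M\sum_k\ln f_t(x_k(t))\geq\mathcal H-2\epsilon$ on $\mathcal G_N\cap\{t\leq\tau\}$, for large $N$. On this event,
\[
\prod_kf_0(x_k(0))\leq e^{3\epsilon M}\prod_kf_t(x_k(t)).
\]

The flow of \eqref{pv} is invertible. It preserves the measure $\prod_ib(q_i)\dd q_i$, because $b(q_i)\dot q_i$ is divergence free in $q_i$. With respect to this measure, the initial law has density
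\[
\prod_k\frac{\omega_0(x_k)}{3\pi d^2b(y_k)}\mathbf 1_{1\leq I_k/d^2\leq4}\leq2\prod_k\frac{f_0(x_k)}{3\pi d^2}.
\]
By Lemma~\ref{lem:adiabatic}, the restricted law of $Q_N(t)$ therefore has density at most
\[
2e^{3\epsilon M}\prod_k\frac{f_t(x_k)}{3\pi d^2}\,\mathbf 1\big\{e^{-d^{1/4}}\leq I_k/d^2\leq4e^{d^{1/4}}\big\}.
\]
The integral of each indicator against $b(y_k)\dd y_k$ is $3\pi d^2(1+O(d^{1/4}))$. Since $Md^{1/4}\to0$, the claim follows.
\end{proof}

Let $\varrho_{kl}=|z_k-z_l|$. For $t\leq\tau$ we claim that
\begin{equation}\label{encounter}
|\dot\varrho_{kl}|\leq C+\frac CN\sum_{m\neq k,l}\Big(\frac1{|x_k-x_m|}+\frac1{|x_l-x_m|}\Big).
\end{equation}
Indeed, the drift and the interaction inside the pair contribute $O(1)$ to $\dot z_k$, as in \eqref{zdot}. Next, $K(x,q)$ is a multiple of $\nabla^\bot G(x-q)$, up to an error $O(1+G(x-q))$. For $x$ in pair $k$ and $q$ in pair $l$, the component of $K(x,q)/N$ along $z_k-z_l$ is thus $O((d/r^2+|\ln r|)/N)=O(1)$. The other pairs are handled by \eqref{gradbound}.

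On $\mathcal G_N\cap\{\tau<T\}$, some $\varrho_{kl}$ goes from $3r$ down to $2r$ before time $\tau$. Hence
\[
r\leq\sum_{k<l}\int_0^\tau\mathbf 1_{|x_k-x_l|\leq4r}\,|\dot\varrho_{kl}|\dd t .
\]
We take expectations, using \eqref{encounter} and Claim~\ref{cl:density}. Integrating out the points that do not appear costs a factor $(1+\epsilon)^M\leq e^{\epsilon M}$. Since $w_t$ is bounded in $L^1\cap L^\infty$, we find
\[
r\,\mathbb P(\mathcal G_N\cap\{\tau<T\})\leq C_\epsilon M^2e^{4\epsilon M}r^2 .
\]
As $r=e^{-8\pi a\kappa M}$, this probability tends to zero if we choose $\epsilon<2\pi a\kappa$.

For each large even $N$, pick a configuration in $\mathcal G_N\cap\{\tau=T\}$. The convergence of $\omega_N$ is \eqref{stopped}. The limit of the energy follows from \eqref{excess} and the continuity of $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If $b$ is constant, apply Theorem~\ref{thm:flat}. Otherwise, choose $\phi\in C_c^\infty$ and a smooth compactly supported probability density $\omega_0$ with $\int\omega_0B\cdot\nabla\phi\neq0$. Consider the two solutions with datum $\omega_0$ and parameters $\alpha$ and $\alpha+a$. The derivatives of $\int\phi\,\omega(t)$ at $t=0$ differ by $a\int\omega_0B\cdot\nabla\phi$. So these solutions differ for all small $t>0$, and Theorem~\ref{thm:pairs} gives a counterexample for every $a>0$.
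\end{proof}

\section{Lakes with a shore}\label{sec:shore}

\begin{proof}[Proof of Theorem~\ref{thm:shore}]
Let $h=\ln(1+\ln(\max b/b))$. This function tends to $+\infty$ at $\partial\Omega$, and $B\cdot\nabla h=0$. By \eqref{tangent}, $|u\cdot\nabla h|\leq C_*$ for some constant $C_*$. Choose $h_0$ such that $h\leq h_0$ at the initial vortices and on the support of $\omega(t)$ for $t\leq T$. Define the compact set
\[
\mathcal K=\{h\leq h_0+3+(C_*+2)T\}.
\]
Constants may now depend on $\mathcal K$ and $g_b$.

We first reduce the problem to the plane. Let $\tilde b$ satisfy Assumption~\ref{ass:b} and coincide with $b$ on an open neighbourhood $\mathcal O$ of $\mathcal K$. On $\mathcal O\times\mathcal O$, the symmetric kernel $\Sigma=g_b-g_{\tilde b}$ is annihilated by $L$ in each variable. The argument used for $R$ in Proposition~\ref{prop:kernel} shows that $\nabla\Sigma\in W^{1,\infty}_{\rm loc}(\mathcal O\times\mathcal O)$.

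Take $\theta\in C_c^\infty(\mathcal O)$ equal to $1$ near $\mathcal K$. In the planar problem with depth $\tilde b$, replace $R$ by $R+\theta(x)\theta(y)\Sigma(x,y)$. The proof of Theorem~\ref{thm:main}(1) uses only that $R$ is symmetric and that $\nabla R\in W^{1,\infty}$, so it applies to this modified problem. The function $\omega$ solves the modified equation, so the modified vortices converge to it. They solve the original system as long as they stay in $\mathcal K$. It remains to show that they do.

Set $\lambda(t,x)=h(x)-h_0-2-(C_*+2)t$. Let $F(\lambda)=\lambda^2/(1-\lambda)$ for $0\leq\lambda<1$, and $F=0$ for $\lambda\leq0$. As long as $\lambda<1$ at every vortex, all the vortices are in $\mathcal K$ and we can define
\[
\Phi(t)=\int F(\lambda)\dd\omega_N,\qquad\Phi_1(t)=\int F'(\lambda)\dd\omega_N .
\]
We have $\Phi(0)=0$, and $\Phi$ blows up if a vortex reaches $\lambda=1$. Moreover,
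\[
\dot\Phi=-(C_*+2)\Phi_1+\iint_{x\neq x'}F'(\lambda(x))\nabla h(x)\cdot K(x,x')\dd\omega_N(x)\dd\omega_N(x').
\]

Let $\vartheta$ be a Lipschitz function with values in $[0,1]$, equal to $1$ on $\{h\leq h_0\}$ and to $0$ outside $\{h<h_0+1\}$. Write $\omega_N^{\rm in}=\vartheta\omega_N$ and $\omega_N^{\rm out}=(1-\vartheta)\omega_N$. By the convergence of the modified system, the mass of $\omega_N^{\rm out}$ is bounded on $[0,T]$ by some $m_N\to0$.

If $F'(\lambda(x))\neq0$, then $h(x)\geq h_0+2$. For such $x\in\mathcal K$, the function $\vartheta K(x,\cdot)$ is uniformly bounded in $W^{1,\infty}$, so $\int K(x,\cdot)\dd\omega_N^{\rm in}\to u(x)$ uniformly. For large $N$, the contribution of $\omega_N^{\rm in}(x')$ to the double integral is thus at most $(C_*+1)\Phi_1$.

In the remaining part, both variables are integrated against $\omega_N^{\rm out}$, and we symmetrize. The field $V=F'(\lambda)\nabla^\bot h/b$ satisfies $V\cdot\nabla b=0$. By \eqref{kV}, the symmetrized integrand is at most
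\[
C\Big(\frac{|V(x)-V(x')|}{|x-x'|}+|V(x)|+|V(x')|\Big).
\]
The functions $h$ and $\nabla^\bot h/b$ are Lipschitz on $\mathcal K$. Since $F'(\lambda)=(1-\lambda)^{-2}-1$ on $[0,1)$, we have for $\lambda'<\lambda<1$
\[
0\leq\frac{F'(\lambda)-F'(\lambda')}{\lambda-\lambda'}\leq4\big(1+F'(\lambda)\big)\big(1+F(\lambda')\big).
\]
So this part is at most $C(m_N+\Phi_1)(m_N+\Phi)$. Altogether,
\[
\dot\Phi\leq-\Phi_1+C(m_N+\Phi_1)(m_N+\Phi).
\]
As long as $C(m_N+\Phi)\leq1$, this gives $\dot\Phi\leq m_N$. Take $N$ so large that $Cm_N(1+T)<1$. By continuity, $\Phi\leq m_NT$ up to time $T$, and no vortex reaches $\lambda=1$.
\end{proof}

\end{document}
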